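# A Short Proof of the Rate Distortion Trade-off for Limited-Rate Channel State Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Guo and Honig characterized the feedback rate needed to select the good sub-channels of a multicarrier channel when every power loading vector has limited weight. This paper gives a shorter, self-contained proof of their theorem. The codebook is grown one word at a time until no admissible word is worth adding, and one change of measure compares it with any test channel. No random codebook, typical set, covering lemma or expurgation is used. The same inequality shows that fixed-length constant-composition codes lose only $O((\log N)/N)$ in forward rate with $N$ sub-channels, and it also handles Markov sub-channel states.

## I. Introduction

A multicarrier transmitter with limited power should spend it on the sub-channels that are currently good. When the receiver has too few feedback bits to list them, it must choose a power loading vector from a codebook. Agarwal, Guo and Honig [1] formulated this as lossy source coding with a weight constraint on every codeword. Their main theorem gives the rate distortion function for independent two-state sub-channels.

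The proof in [1] draws a random codebook at a slightly reduced weight, purges the overweight words, and appeals to the standard random coding analysis. That analysis [2, Ch. 10], [3] introduces a set of jointly typical pairs, bounds the probability that all codewords miss it, and extracts a deterministic code. Other proofs rest on type covering [4], soft covering [5], a Poisson process [6], or an exact formula for the distortion of a random code [7].

Random coding has also been avoided before. Saito and Matsushima [8] give an explicit covering in the style of Feinstein, and Ito [9] treats the direct theorem for general sources without random coding. Both work with a threshold on the distortion. (We know [9] only from its table of contents, so it may overlap further with what follows.)

This paper works with the average distortion itself. We stop adding codewords as soon as no single word gives a noticeable improvement. The stopping condition alone proves the coding theorem, and the construction involves neither a test channel nor a distortion threshold.

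The device is borrowed from facility location, where it bounds the service cost of a solution that cannot be improved by opening one more facility [10], [11]. Greedy codebook design appears in [12], and Barman and Fawzi [13] compare a greedy channel code with a fractional solution in a similar way. The resulting inequality is a weaker form of the classical one-shot random coding bound [14, Ch. 25]. Our contribution is its short derivation and its use under the weight constraint. The converse is the standard time-sharing argument.

Section II proves Theorem 1 of [1] in full and then bounds the loss for finitely many sub-channels. Section III treats Markov states. Neither supplementary result is needed for the main proof.

## II. Two-State Sub-channels with Independent States

Let the states $\mathbf S=(S_1,\dots,S_N)$ be i.i.d. Bernoulli$(q)$, where $1$ means good. Boldface denotes vectors, logarithms are to base 2, $H_2$ is the binary entropy function, and $a^+=\max(a,0)$. For binary words, the fraction of missed good sub-channels and the weight are

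$$
d(\mathbf s,\mathbf y)=\frac1N\sum_{i=1}^N 1_{\{s_i>y_i\}},\qquad w(\mathbf y)=\frac1N\sum_{i=1}^N y_i .
$$

A codebook $\mathcal C$ is *admissible* if every codeword has weight at most $p$. The receiver feeds back the index of the best codeword, which has distortion $d(\mathbf s,\mathcal C)=\min_{\mathbf c\in\mathcal C}d(\mathbf s,\mathbf c)$.

The pair $(R,D)$ is *achievable* if there are admissible codebooks $\mathcal C_N$ of at most $2^{NR}$ words with $\limsup_N \mathsf E\,d(\mathbf S,\mathcal C_N)\le D$. The rate distortion function $R(D)$ is the infimum of such rates. An infimum or minimum over an empty set is $+\infty$.

### A. The Trade-off via a Greedy Codebook

**Theorem 1** ([1, Theorem 1]). *For all $p,q\in[0,1]$ and $D\ge0$,*

$$
R(D)=\min\big\{I(S;Y):\ \mathsf P\{S>Y\}\le D,\ \ \mathsf P\{Y=1\}\le p\big\},\tag{1}
$$

*where $S\sim\mathrm{Bernoulli}(q)$ and the minimum is over binary test channels $P_{Y|S}$. The value is unchanged if variable-length prefix codes are allowed, or if the weight is constrained only on average.*

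Let $k=\lfloor pN\rfloor$, and let $\mathcal B$ be the set of words with exactly $k$ ones. Turn any word $\mathbf y$ into a word $\bar{\mathbf y}\in\mathcal B$ by a fixed rule that deletes surplus ones or adds missing ones. A deletion causes at most one miss and an addition causes none, so

$$
d(\mathbf s,\bar{\mathbf y})\le d(\mathbf s,\mathbf y)+\big(w(\mathbf y)-k/N\big)^+ .\tag{2}
$$

**Lemma 1.** *For any distribution of $\mathbf S$ and any integer $M\ge1$, there is a codebook $\mathcal C\subseteq\mathcal B$ of at most $M$ words such that, for every channel $P_{\mathbf Y|\mathbf S}$, every distribution $Q$ on $\{0,1\}^N$ and every $K>0$,*

$$
\mathsf E\,d(\mathbf S,\mathcal C)\le \mathsf E\,d(\mathbf S,\bar{\mathbf Y})+\frac KM+\mathsf P\big\{P_{\mathbf Y|\mathbf S}(\mathbf Y|\mathbf S)>KQ(\mathbf Y)\big\}.\tag{3}
$$

*Proof.* Start with any one word of $\mathcal B$. As long as some word of $\mathcal B$ lowers $\mathsf E\,d(\mathbf S,\mathcal C)$ by more than $1/M$, add it. The distortion lies in $[0,1]$, so there are fewer than $M$ additions.

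For the final codebook, let $g(\mathbf s,\mathbf y)=\big(d(\mathbf s,\mathcal C)-d(\mathbf s,\bar{\mathbf y})\big)^+\le1$. This is the saving at $\mathbf s$ from adding $\bar{\mathbf y}$. Since we have stopped, $\mathsf E\,g(\mathbf S,\mathbf y)\le1/M$ for every fixed $\mathbf y$. Let $\beta$ be the probability in (3). Separating the pairs with $P_{\mathbf Y|\mathbf S}(\mathbf y|\mathbf s)>KQ(\mathbf y)$ from the rest gives

$$
\mathsf E\,d(\mathbf S,\mathcal C)-\mathsf E\,d(\mathbf S,\bar{\mathbf Y})
\le\mathsf E\,g(\mathbf S,\mathbf Y)
\le\beta+K\sum_{\mathbf y}Q(\mathbf y)\,\mathsf E\,g(\mathbf S,\mathbf y)
\le\beta+\frac KM.\qquad\blacksquare
$$

*Proof of Theorem 1.* For achievability, take a test channel feasible in (1) and numbers $R>\gamma>I(S;Y)$. Obtain $\mathbf Y$ by applying the test channel independently to each $S_i$. Use Lemma 1 with $Q=P_{\mathbf Y}$, $K=2^{N\gamma}$ and $M=\lfloor2^{NR}\rfloor$. The three terms on the right of (3) behave as follows.

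- The first is at most $D+1/N+1/(2\sqrt N)$ by (2), because $w(\mathbf Y)$ has mean at most $p$ and standard deviation at most $1/(2\sqrt N)$.
- The second tends to zero because $\gamma<R$.
- The third tends to zero by the law of large numbers, because $\log[P_{\mathbf Y|\mathbf S}(\mathbf Y|\mathbf S)/P_{\mathbf Y}(\mathbf Y)]$ is a sum of $N$ i.i.d. terms of mean $I(S;Y)<\gamma$.

Hence $(R,D)$ is achievable.

For the converse, let $\hat{\mathbf S}$ be the output of a fixed-length or prefix code that uses at most $NR$ bits on average and satisfies $\mathsf E\,w(\hat{\mathbf S})\le p$. Let $T$ be an independent uniform index in $\{1,\dots,N\}$. Since conditioning reduces entropy,

$$
NR\ge H(\hat{\mathbf S})\ge H(\mathbf S)-H(\mathbf S|\hat{\mathbf S})
\ge NH_2(q)-\sum_{i=1}^N H(S_i|\hat S_i)\ge N\,I(S_T;\hat S_T).\tag{4}
$$

Here $S_T\sim\mathrm{Bernoulli}(q)$, $\mathsf P\{\hat S_T=1\}\le p$, and $\mathsf P\{S_T>\hat S_T\}=\mathsf E\,d(\mathbf S,\hat{\mathbf S})$. For a sequence of codes achieving distortion $D$, any limit point of the laws of $(S_T,\hat S_T)$ is therefore feasible in (1). By continuity, its mutual information is at most $R$. $\blacksquare$

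The forward rate formula of [1] follows. Let good and bad sub-channels have capacities $C_1>C_0\ge0$, and assume $0<q<1$ from here on.

**Proposition 1** ([1, Proposition 1]). *Given a feedback rate $R_f\ge0$, let $(\epsilon_0,\epsilon_1)\in[0,1]^2$ minimize $\epsilon_0$ subject to*

$$
H_2(p)-qH_2(\epsilon_0)-(1-q)H_2(\epsilon_1)\le R_f,\qquad q(1-\epsilon_0)+(1-q)\epsilon_1=p.\tag{5}
$$

*Then the forward rate per sub-channel is at most $C=q(1-\epsilon_0)(C_1-C_0)+pC_0$ for every $N$, and $C$ is approached as $N\to\infty$.*

*Proof.* Switching zeros of $Y$ to ones at random increases neither the distortion nor $I(S;Y)$. Thus $q\epsilon_0$ is the least distortion of any test channel with $I(S;Y)\le R_f$ and $\mathsf P\{Y=1\}\le p$. The forward rate of a code is

$$
(C_1-C_0)\big(q-\mathsf E\,d(\mathbf S,\hat{\mathbf S})\big)+C_0\,\mathsf E\,w(\hat{\mathbf S}),\tag{6}
$$

so (4) gives the upper bound.

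If $R_f>0$, mix the optimal test channel, in proportion $1-\theta$ to $\theta$, with one whose output is an independent Bernoulli$(p)$ variable. By convexity, the mutual information falls below $R_f$, while the distortion rises by at most $\theta$. Apply the achievability argument, whose codewords have weight $k/N\to p$, and let $\theta\to0$. If $R_f=0$, then $\epsilon_0=1-p$, and a single word of $\mathcal B$ comes within $O(1/N)$ of $C$. $\blacksquare$

### B. Performance Bound for Finitely Many Sub-channels

For $\epsilon_0,\epsilon_1>0$, the loss from $C$ is bounded in [1, Propositions 2 and 3] by $O(\sqrt{(\log N)/N})$ for fixed-length constant-composition codes. The bound there is $O((\log N)/N)$ for variable-length codes with an average weight constraint. The codebook of Lemma 1 attains the faster order under the stricter constraints.

**Proposition 2.** *Suppose $R_f>0$ and the solution in Proposition 1 has $\epsilon_0,\epsilon_1>0$. Then*

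$$
\lambda=\log\frac{(1-\epsilon_0)(1-\epsilon_1)}{\epsilon_0\epsilon_1}
$$

*is positive and finite, and the codebook of Lemma 1 with $M=\lfloor2^{NR_f}\rfloor$ satisfies*

$$
\mathsf E\,d(\mathbf S,\mathcal C)\le q\epsilon_0+\frac{3\log N}{\lambda N}+O\!\left(\frac1N\right).\tag{7}
$$

*By (6), its forward rate is at least $C-3(C_1-C_0)(\log N)/(\lambda N)-O(1/N)$.*

The proof appears in the Appendix. The leading excess distortion in (7) is half of the $6(\log N)/(\lambda N)$ obtained in [1, Appendix B]. Proposition 3 of [1] expresses its bound as a relative loss. That form follows from (7) when $C>q(C_1-C_0)/2$, and we do not claim it otherwise. Without a weight constraint, the order $(\log N)/N$ for fixed-rate codes is due to earlier work, with a sharp constant [15]. We have not optimized the constant 3.

## III. Two-State Sub-channels with Markov States

Lemma 1 assumes nothing about the source, so it also yields Theorem 2 of [1], which is stated there without proof. The block argument below is classical [16], [17]. Let $R_n(D)$ be the minimum of $\frac1nI(S^n;Y^n)$ over $n$-letter channels with average weight at most $p$ and average distortion at most $D$.

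**Theorem 2.** *If the states form a stationary irreducible binary Markov chain, then $R(D)=\limsup_{n\to\infty}R_n(D)$.*

*Proof.* Cut the first $Ln$ coordinates into $L=\lfloor N/n\rfloor$ blocks of length $n$. The remaining coordinates change weights and distortions by at most $n/N$.

For achievability, let $n$ be odd with $R_n(D)<\infty$. Pass the blocks independently through an optimal $n$-letter channel, and set the remaining outputs to zero. Let $Q$ be the product of the output block marginals.

The input-output block pairs form a stationary finite Markov chain that is irreducible on its support. (Odd $n$ is needed only when the states alternate deterministically.) By the law of large numbers for such chains, $\frac1N\log[P_{\mathbf Y|\mathbf S}(\mathbf Y|\mathbf S)/Q(\mathbf Y)]$ tends in probability to $R_n(D)$, and $w(\mathbf Y)$ tends in probability to a constant at most $p$. Then (2) and (3) give $R(D)\le R_n(D)$ as before.

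For the converse, let $n$ be arbitrary, and let $(U,V)$ be a uniformly chosen one of the $L$ block pairs of $(\mathbf S,\hat{\mathbf S})$. A source block depends on the earlier ones through a single bit, so $H(S^{Ln})\ge L(H(U)-1)$. As in (4),

$$
NR\ge H(S^{Ln})-L\,H(U|V)\ge L\big(I(U;V)-1\big).
$$

Passing to a limit point as $N\to\infty$ gives $R(D)\ge R_n(D)-1/n$. The two bounds prove the theorem. $\blacksquare$

Irreducibility is not stated in [1], but it is needed. If all $S_i$ are equal and $p=q=1/2$, then $R_n(0)\le1/n$, whereas every admissible codebook has average distortion at least $1/4$.

## IV. Conclusions

A codebook that no single word can improve by more than $1/M$ already attains the rate distortion trade-off of [1]. The weight constraint is met by choosing only admissible words, and the only limit theorem required is the law of large numbers. The search for each new word is exhaustive, so finding efficient feedback codes remains a separate problem. We have not revisited the Rayleigh fading results of [1].

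## Appendix: Proof of Proposition 2

We apply Lemma 1 to a channel for which the probability in (3) is zero.

Let $F(x,u,z)$ be the mutual information of the binary pair with $\mathsf P\{S=1\}=x$, $\mathsf P\{Y=1\}=u$ and $\mathsf P\{S=Y=1\}=z$. Where the four joint probabilities are positive, $F$ is smooth and

$$
\frac{\partial F}{\partial z}=\log\frac{z(1-x-u+z)}{(x-z)(u-z)},
$$

which has the sign of $z-xu$.

The number $z^*=q(1-\epsilon_0)$ is the largest $z$ with $F(q,p,z)\le R_f$. Since $\epsilon_0,\epsilon_1>0$, we have $0<p<1$ and $z^*<\min(p,q)$. Since $F(q,p,pq)=0<R_f$, we also have $z^*>pq$. Hence all four probabilities are positive at $(q,p,z^*)$. At this point $F=R_f$ by maximality, and $\partial F/\partial z=\lambda>0$.

The implicit function theorem gives a smooth function $\zeta(x,u,r)$ near $(q,p,R_f)$ with $F(x,u,\zeta)=r$. At that point $\zeta=z^*$ and $\partial\zeta/\partial r=1/\lambda$. Fix $\eta>0$ so small that the closed cube of radius $\eta$ about $(q,p,R_f)$ lies in the domain of $\zeta$. Shrink $\eta$ so that, throughout this cube, the four probabilities and $\partial F/\partial z$ are positive for $\zeta-\eta\le z\le\zeta$. Put

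$$
u=\frac kN,\qquad r=R_f-\frac{3\log(N+1)}N,\qquad K=(N+1)^2\,2^{Nr}=\frac{2^{NR_f}}{N+1}.
$$

Take $N$ so large that $1/N\le\eta$, $R_f-r\le\eta$ and $K\ge1$. Let $Q$ be uniform on $\mathcal B$.

Suppose $\mathbf s$ has $m=xN$ ones. If $|x-q|>\eta$, draw $\mathbf Y$ from $Q$. Otherwise, draw $\mathbf Y$ uniformly from the words of $\mathcal B$ that share exactly $t=\lfloor N\zeta(x,u,r)\rfloor$ ones with $\mathbf s$. The standard bounds $2^{nH_2(j/n)}/(n+1)\le\binom nj\le2^{nH_2(j/n)}$ [2, Ch. 11] show that these words have $Q$-probability

$$
\frac{\binom mt\binom{N-m}{k-t}}{\binom Nk}\ge\frac{2^{-NF(x,u,t/N)}}{(N+1)^2}\ge\frac{2^{-Nr}}{(N+1)^2}=\frac1K .
$$

In both cases $P_{\mathbf Y|\mathbf S}(\mathbf y|\mathbf s)\le KQ(\mathbf y)$ for all $\mathbf y$, and $\bar{\mathbf Y}=\mathbf Y$. With $Z=\frac1N\sum_iS_iY_i$, Lemma 1 gives

$$
\mathsf E\,d(\mathbf S,\mathcal C)\le q-\mathsf E Z+\frac2{N+1}.\tag{8}
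$$

Let $X=w(\mathbf S)$. When $|X-q|\le\eta$, we have $Z\ge\zeta(X,u,r)-1/N$. Since $|u-p|\le1/N$ and $(r-R_f)^2=O(1/N)$, Taylor's theorem yields constants $a$ and $A$, independent of $N$, such that

$$
Z\ge z^*+a(X-q)-\frac{3\log(N+1)}{\lambda N}-A\Big((X-q)^2+\frac1N\Big).\tag{9}
$$

Enlarge $A$ so that $A\eta^2\ge1+|a|$. The right side of (9) is then nonpositive when $|X-q|>\eta$, so (9) always holds. Take expectations, using $\mathsf E(X-q)=0$ and $\mathsf E(X-q)^2\le1/(4N)$. Substituting in (8), with $q-z^*=q\epsilon_0$, proves (7). $\blacksquare$
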